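\documentclass[a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{assumptions}{Assumptions}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathcal R}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{The volume preserving mean curvature flow with free boundary inside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the volume preserving mean curvature flow of hypersurfaces in the unit ball that meet the boundary sphere orthogonally. This flow can destroy convexity at once. We prove that it nevertheless deforms every convex arc in the disc into a circular arc. In higher dimensions we prove convergence to a spherical cap for every convex hypersurface that is symmetric under a finite reflection group fixing only a line. No smallness or pinching condition is needed, and the convergence is exponential.
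\end{abstract}

\section{Introduction}

A family of hypersurfaces $\Sigma_t=F(M,t)\subset\R^{n+1}$ moves by the \emph{volume preserving mean curvature flow} if
\begin{equation}\label{flow}
\partial_tF=(\bar H-H)\,\nu,\qquad \bar H=\frac1{|\Sigma_t|}\int_{\Sigma_t}H,
\end{equation}
where $\nu$ is the outer unit normal and $H$ the mean curvature. Gage \cite{Gage} (for $n=1$) and Huisken \cite{Huisken} (for $n\geq2$) proved that closed, strictly convex hypersurfaces converge under \eqref{flow} to round spheres. Both proofs start from the preservation of convexity.

Inside the unit ball $B\subset\R^{n+1}$, the isoperimetric problem is solved by the spherical caps and flat discs orthogonal to $\Sn=\partial B$, see \cite{BS}. The gradient flow of this problem is \eqref{flow} together with the \emph{free boundary conditions}
\begin{equation}\label{bc}
|F|=1,\qquad \la F,\nu\ra=0\qquad\text{on }\partial M.
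\end{equation}
Without the term $\bar H$, Stahl \cite{Stahl1,Stahl2} showed that strictly convex hypersurfaces in $B$ stay convex and shrink to a boundary point. This raises the question whether the theorems of Gage and Huisken hold in the ball: does \eqref{flow}, \eqref{bc} take a convex hypersurface to a cap?

Most of the known results with volume constraint concern flat supports. Hypersurfaces of revolution were studied by Athanassenas \cite{Ath} and by Athanassenas and Kandanaarachchi \cite{AK}, convex capillary hypersurfaces in a half-space by Sinestrari and Weng \cite{SW}, and curves ending on lines by Kagaya \cite{Kagaya} and Hiroi \cite{Hiroi}. Cabezas-Rivas and Miquel \cite{CM} treated hypersurfaces of revolution of small area between two equidistant supports. The work closest to ours is that of M\"ader-Baumdicker \cite{MB} on curves \emph{outside} a convex planar domain. There convexity is preserved, and she proved that sufficiently short convex arcs subconverge to circular arcs; see \cite{MNPR} for exponential convergence. Inside the ball, Wang and Xia \cite{WX2} obtained convergence to caps for a different, local flow; see also \cite{WW,HWYZ}. For \eqref{flow} itself we know of no convergence result in the ball that applies far from equilibrium, even for curves.

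The difficulty comes from the boundary. Inside the ball, the outer conormal derivative of $H$ equals $H-\bar H$, which is negative where $H$ is small. As a consequence, neither convexity nor mean convexity is preserved. Huisken \cite{Huisken} observed a similar loss of convexity for closed hypersurfaces in a sphere. We replace convexity by conditions of first order, which we control through the rotational symmetry of the ball.

Section~\ref{S2} fixes the setting and shows that convexity can be lost. In Section~\ref{S3} we prove that the curvature stays bounded if the flow is uniformly transversal to some vector field tangent to $\Sn$. The next two sections produce such a field. For curves (Section~\ref{S4}) no symmetry is assumed, and the main step is to find a direction in which all curves of the flow are graphs. This direction depends on the whole future of the flow. In higher dimensions (Section~\ref{S5}) we show that certain vector valued Jacobi fields stay in a fixed cone. Section~\ref{S6} treats the convergence and completes the proof of our main result.

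\begin{theorem}\label{main}
Let $\Sigma_0\subset\bar B$ be a smooth convex hypersurface with free boundary which is not a flat disc. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $n=1$;
\item[(ii)] $n\geq2$, and $\Sigma_0$ is invariant under a finite reflection group $G\subset O(n+1)$ whose fixed point set is a line.
\end{enumerate}
Then the solution of \eqref{flow}, \eqref{bc} exists for all $t\geq0$ and stays properly embedded in $\bar B$. As $t\to\infty$, it converges exponentially in every $C^k$ norm to a spherical cap that meets $\Sn$ orthogonally and encloses the same volume as $\Sigma_0$.
\end{theorem}

Flat discs are stationary, so for curves this answers the question completely. For $n\geq2$ the answer is partial: we do not know whether the symmetry assumption can be dropped. It holds, for instance, if $\Sigma_0$ is even in each of $x_1,\dots,x_n$, or if it has the symmetries of a regular $n$-simplex. In case (ii) the proof also covers the larger, nonconvex class described at the start of Section~\ref{S5}.

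\section{The setting and first properties}\label{S2}

\begin{notation}
$B$ is the open unit ball and $M$ is the closed $n$-dimensional disc. We write $x$ for the position vector, $A=(h_{ij})$ for the second fundamental form, and
\[
V=\bar H-H,\qquad \Box=\partial_t-\Delta .
\]
Signs are chosen so that $A\geq0$ on the boundary of a convex set. The letters $c$ and $C$ denote positive constants that do not depend on time.
\end{notation}

\begin{definition}\label{def}
A \emph{hypersurface with free boundary} is the image $\Sigma$ of a smooth embedding $M\to\bar B$ with $\Sigma\cap\Sn=\partial\Sigma$ and $\la x,\nu\ra=0$ on $\partial\Sigma$. We fix a component $\Omega$ of $B\setminus\Sigma$ and let $\nu$ point out of $\Omega$. We call $\Sigma$ \emph{convex} if $\Omega$ is convex.
\end{definition}

The outer conormal along $\partial\Sigma$ is $\mu=x$.

\begin{lemma}[Evolution equations]\label{evol}
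A smooth solution of \eqref{flow}, \eqref{bc} satisfies
\begin{equation}\label{ev}
\Box x=\bar H\nu,\qquad \Box\nu=|A|^2\nu,\qquad \Box H=-|A|^2V,\qquad \Box|A|\leq|A|^3+|\bar H||A|^2,
\end{equation}
the last one where $A\neq0$. On $\partial M$, with indices $k,l$ tangent to $\partial M$,
\begin{equation}\label{bd}
h_{k\mu}=0,\qquad \nabla_\mu h_{kl}=h_{\mu\mu}g_{kl}-h_{kl},\qquad \nabla_\mu H=H-\bar H .
\end{equation}
If $Z$ is a smooth vector field which is tangent to $\Sn$ along $\Sn$, then $w=\la Z,\nu\ra$ satisfies, in an orthonormal frame $e_i$,
\begin{equation}\label{w}
\Box w=|A|^2w+\bar H\la DZ\,\nu,\nu\ra-\la D^2Z(e_i,e_i),\nu\ra-2h_{ij}\la DZ\,e_i,e_j\ra,
\end{equation}
and $\nabla_\mu w=\la DZ\,x,\nu\ra$ on $\partial M$.
\end{lemma}

\begin{proof}
The formulas \eqref{ev} follow from $\Delta x=-H\nu$, $\partial_t\nu=\nabla H$, $\Delta\nu=\nabla H-|A|^2\nu$ and $\Box h_i^j=|A|^2h_i^j-\bar Hh_i^kh_k^j$ (see \cite{Huisken}), together with Kato's inequality. Differentiating $\la x,\nu\ra=0$ along $\partial M$ gives $h_{k\mu}=0$. A second differentiation and the Codazzi equation give the formula for $\nabla_\mu h_{kl}$. Differentiating $\la x,\nu\ra=0$ in time gives $V+\nabla_\mu H=0$. Equation \eqref{w} is the product rule. Finally, $\nabla_\mu w=\la DZ\,\mu,\nu\ra+h_{\mu\mu}\la Z,\mu\ra$, and $\la Z,\mu\ra=0$.
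\end{proof}

We use the standard local theory in the following form.

\begin{proposition}\label{local}
For every hypersurface $\Sigma_0$ with free boundary, \eqref{flow}, \eqref{bc} has a unique maximal solution by immersions. It is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$. Suppose that $\Sigma_t\subset\bar B$ and $|A|\leq C$ on an interval $[0,T)$. Then all derivatives of $A$ are bounded on $[\varepsilon,T)$ for each $\varepsilon>0$, and if $T<\infty$ the solution extends beyond $T$.
\end{proposition}

Without $\bar H$ this is due to Stahl \cite{Stahl2}. The addition of $\bar H$ is explained for curves in \cite[Proposition~2.4]{MB}, and the reason it is harmless does not depend on the dimension. The term is constant in space, and Lemma~\ref{evol} gives
\[
|\Sigma_t|\,\bar H'=\int_{\Sigma_t}\big(H^2-|A|^2-\bar HH\big)V-\int_{\partial\Sigma_t}V,
\qquad\text{while}\qquad |\partial\Sigma_t|=\int_{\Sigma_t}\big(n-H\la x,\nu\ra\big).
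\]
So $\bar H$ is Lipschitz in time if $|A|$ is bounded, and it always has one more time derivative than $A$. The Schauder bootstrap for the local graph representations therefore applies unchanged.

From now on, $[0,T)$ is the largest interval on which the solution exists and consists of hypersurfaces with free boundary in the sense of Definition~\ref{def}. Clearly $T>0$. We put $v=|\Omega_0|$ and $E(t)=\int_{\Sigma_t}V^2$. Since $\int V=0$, we have $\ddt|\Omega_t|=0$ and $\ddt|\Sigma_t|=-E$. Thus
\begin{equation}\label{energy}
|\Omega_t|=v,\qquad |\Sigma_t|\leq|\Sigma_0|,\qquad \int_0^TE\,\mathrm dt\leq|\Sigma_0| .
\end{equation}

\begin{lemma}\label{rot}
Let $R$ be a skew-symmetric matrix and $f=\la Rx,\nu\ra$. Then $\Box f=|A|^2f$, and $\nabla_\mu f=f$ on $\partial M$. Let $U\subset M$ be relatively open. If $f\geq0$ on $U$ at $t=0$, and $f\geq0$ on $\bar U\setminus U$ at all times, then $f\geq0$ on $U\times[0,T)$.
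\end{lemma}

\begin{proof}
The two equations are a special case of Lemma~\ref{evol}. Fix $t_1<T$ and let $\tilde f=e^{-|x|^2-\Lambda t}f$. On $\partial M$ we have $\nabla_\mu\tilde f=-\tilde f$, so $\tilde f$ has no negative minimum there. If $\Lambda$ is large, it has no negative interior minimum on $U\times(0,t_1]$ either.
\end{proof}

For strictly convex hypersurfaces, facts like the following can be found in \cite{LS}.

\begin{lemma}\label{convex}
Let $\Sigma$ be a convex hypersurface with free boundary which is not a flat disc, and let $W=\bar\Omega\cap\Sn$. Then the cone $K$ over $W$ is convex and contains $\bar\Omega$, and $0\notin\bar\Omega$. On $\Sigma$ we have $\la x,\nu\ra\leq0$, and $\la y,\nu\ra<0$ for every interior point $y$ of $K$.
\end{lemma}

\begin{proof}
The tangent planes at points of $\partial\Sigma$ pass through $0$ and support $\Omega$. The corresponding half-spaces intersect in a convex cone $K'\supset\bar\Omega$ with $\partial\Sigma\subset\partial K'$. The connected set $\Sn\cap\operatorname{int}K'$ meets $W$ but not $\partial W$, so it lies in $W$. Hence $K'=K$. If $0\in\bar\Omega$, then $\bar\Omega=K\cap\bar B$. In that case $\Sigma$ is a cone which is smooth at its vertex, so it is flat.

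For $x\in\Sigma$ and $y\in W$, convexity gives $\la y,\nu(x)\ra\leq\la x,\nu(x)\ra$. Taking $y=x/|x|$ shows $\la x,\nu\ra\leq0$. Hence $\la y,\nu\ra\leq0$ for all $y\in K$, with strict inequality in the interior of $K$.
\end{proof}

\begin{proposition}[Loss of convexity]\label{loss}
Let $\Sigma_0$ be convex and not a flat disc, and suppose that $A=0$ near some point of $\partial\Sigma_0$. Then $\min_{\Sigma_t}H<0$ for all small $t>0$.
\end{proposition}

\begin{proof}
Let $\zeta\geq0$ be a smooth function on $M$ which is supported in the flat part and does not vanish identically on $\partial M$. By Lemma~\ref{evol},
\[
\ddt\int_{\Sigma_t}\zeta H=\int_{\partial\Sigma_t}\big(\zeta(H-\bar H)-H\nabla_\mu\zeta\big)+\int_{\Sigma_t}\big(H\Delta\zeta+\zeta(H^2-|A|^2)V\big).
\]
As $t\to0$, this tends to $-\bar H(0)\int_{\partial\Sigma_0}\zeta<0$. Since $\int_{\Sigma_0}\zeta H=0$, the claim follows.
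\end{proof}

\begin{remark}
Such initial data occur in Theorem~\ref{main} in every dimension. Take a symmetric convex cone which is smooth away from its vertex and has a flat piece in its boundary, and round off the vertex.
\end{remark}

\section{A bound on the curvature}\label{S3}

We start with the nonlocal term. Estimates of this type are known from the theory of weak solutions, see for example \cite{MSS}.

\begin{lemma}\label{mult}
We have $\bar H^2\leq C(1+E)$ on $[0,T)$. In particular, $\int_I\bar H^2\,\mathrm dt\leq C$ for every interval $I\subset[0,T)$ of length at most one.
\end{lemma}

\begin{proof}
The subsets of $B$ with volume $v$ and relative perimeter at most $|\Sigma_0|$ form a compact family in $L^1$. As $0<v<|B|$, each member $\Omega$ admits a field $X\in C_c^\infty(B,\R^{n+1})$ with $\int_\Omega\Div X>1$. This is an open condition on $\Omega$, so finitely many fields suffice for the whole family. For a field that serves $\Omega_t$ we have
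\[
\bar H\int_{\Omega_t}\Div X=\int_{\Sigma_t}(H+V)\la X,\nu\ra=\int_{\Sigma_t}\Div_{\Sigma_t}X+\int_{\Sigma_t}V\la X,\nu\ra .
\]
The Cauchy--Schwarz inequality and \eqref{energy} give the result.
\end{proof}

\begin{definition}
A family of hypersurfaces with free boundary is \emph{uniformly transversal} if there is a smooth vector field $Z$ on $\bar B$, tangent to $\Sn$ along $\Sn$, such that $\la Z,\nu\ra\geq c>0$ on all of them.
\end{definition}

\begin{lemma}\label{limit}
An immersion which is a smooth limit of a uniformly transversal sequence is a hypersurface with free boundary.
\end{lemma}

\begin{proof}
The limit lies in $\bar B$ and satisfies $\la Z,\nu\ra\geq c$. If an interior point lay on $\Sn$, we would have $\nu=\pm x$ and $\la Z,\nu\ra=0$ there. Suppose that the limit has a double point $y$. Near $y$, the integral curves of $Z$ foliate $\bar B$, and both sheets are graphs over the space of these curves. So the integral curve through $y$ meets a late member of the sequence in two different points. This is impossible, because every crossing leads from $\Omega$ to its complement.
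\end{proof}

\begin{proposition}\label{crit}
If $(\Sigma_t)_{t\in[0,T)}$ is uniformly transversal, then $T=\infty$, and $A$ and all its derivatives are bounded on $[1,\infty)$.
\end{proposition}

\begin{proof}
We use a quotient of the kind introduced by Tso \cite{Tso} and by Ecker and Huisken \cite{EH}, with a weight that takes care of the boundary. Scale $Z$ so that $w=\la Z,\nu\ra$ satisfies $2\leq w\leq N$ for a constant $N$. Let $\psi:\bar B\to[1,2]$ be smooth and radial, with $\psi=1$ and $\partial_r\psi=-\lambda$ on $\Sn$. Put
\[
P=\frac{\psi|A|}{w-1},\qquad\text{so that}\qquad \frac P2\leq|A|\leq NP .
\]
Fix $t>0$ and a point where $P(\cdot,t)$ has a positive maximum. At this point
\[
|\bar H|\leq\sqrt n\max|A|\leq2\sqrt n\,N|A| .
\]
If the point lies on $\partial M$, then \eqref{bd} gives $\nabla_\mu|A|\leq C(|A|+|\bar H|)\leq C|A|$. Moreover $|\nabla_\mu w|\leq C$ by Lemma~\ref{evol}. Thus $\nabla_\mu\log P\leq C-\lambda$, where $C$ does not depend on $\lambda$. We fix $\lambda>C$, and then the maximum is interior.

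At an interior maximum, $\nabla\log|A|=\nabla\log(w-1)-\nabla\log\psi$. Since $|\nabla w|\leq C(1+|A|)$, this gives
\[
\big|\nabla\log|A|\big|^2-|\nabla\log(w-1)|^2\leq C(1+|A|).
\]
We use $\Box\log g=\Box g/g+|\nabla\log g|^2$ with \eqref{ev} and \eqref{w}, and then Lemma~\ref{mult}, to obtain
\begin{align*}
\partial_t\log P\leq\Box\log P&\leq|A|^2-\frac{w}{w-1}|A|^2+|\bar H||A|+C\big(1+|A|+|\bar H|\big)\\
&\leq-\frac{|A|^2}{2N}+C(1+\bar H^2)\leq-\frac{P^2}{8N}+C(1+E).
\end{align*}
Hence there is a constant $P_0$ such that $\ddt\log\max P\leq CE$ at almost every time at which $\max P\geq P_0$. By \eqref{energy}, $P$ and $|A|$ are bounded on $[0,T)$.

Suppose $T<\infty$. The solution extends beyond $T$ by Proposition~\ref{local}, and $\Sigma_T$ is a hypersurface with free boundary by Lemma~\ref{limit}. This property persists for a short time, which contradicts the definition of $T$. The derivative bounds follow from Proposition~\ref{local}.
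\end{proof}

\section{Convex curves}\label{S4}

In this section $n=1$, and $\Sigma_0$ is convex and not a diameter. We write $\kappa,\bar\kappa$ for $H,\bar H$, identify $\R^2$ with $\mathbb C$, and use polar coordinates $x=re^{i\varphi}$.

\begin{notation}
The arc $\bar\Omega_t\cap\mathbb S^1$ is $\{\alpha(t)\leq\varphi\leq\beta(t)\}$, with continuous functions $\alpha<\beta$. The arclength $s$ runs along $\Sigma_t$ from $e^{i\beta}$ to $e^{i\alpha}$. We write $\nu=e^{i\vartheta}$ with continuous $\vartheta$, so that the unit tangent is $\tau=i\nu$ and $\vartheta_s=\kappa$.
\end{notation}

Since $\partial_t\nu=\kappa_s\tau$, the angle satisfies
\begin{equation}\label{angle}
\Box\vartheta=0,\qquad \vartheta=\beta+\frac\pi2\ \text{ at } e^{i\beta},\qquad \vartheta=\alpha+\frac{3\pi}2\ \text{ at }e^{i\alpha}.
\end{equation}
These boundary values can be arranged at $t=0$, because $\partial\Omega_0$ turns by $2\pi$, and they persist by continuity. By Lemma~\ref{convex}, $\bar\Omega_0$ is a proper convex subset of a sector of angle $\beta(0)-\alpha(0)<\pi$. Comparing perimeters gives $|\Sigma_0|<2$. We define $c_1\in(0,\frac\pi2)$ and $\omega(t)$ by
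\[
\sin c_1=1-\frac{|\Sigma_0|}2,\qquad \omega=\frac{\alpha+\beta}2 .
\]

\begin{lemma}\label{half}
For all $t\in[0,T)$ we have $\beta-\alpha<\pi$, $\bar\kappa>0$ and $0\notin\bar\Omega_t$. On $\Sigma_t$,
\begin{equation}\label{pos}
r\geq\sin c_1,\qquad |\varphi-\omega|\leq\frac\pi2-c_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Sigma_t$,
\[
|\Sigma_0|\geq|e^{i\alpha}-x|+|e^{i\beta}-x|\geq2-\la x,e^{i\alpha}+e^{i\beta}\ra .
\]
This means $r\cos\frac{\beta-\alpha}2\cos(\varphi-\omega)\geq\sin c_1$. By continuity in time, $\beta-\alpha$ stays below $\pi$ and the origin stays outside $\bar\Omega_t$. This also proves \eqref{pos}, which from now on fixes the branch of $\varphi$. Finally, $\int\kappa\,\mathrm ds=\pi-(\beta-\alpha)>0$ by \eqref{angle}.
\end{proof}

\begin{lemma}\label{sturm}
For each $t\in[0,T)$, the function $f=rr_s=-\la ix,\nu\ra$ has exactly one zero on $\Sigma_t$.
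\end{lemma}

\begin{proof}
The values of $f$ at the two ends are $-1$ and $1$. At $t=0$ we have $f_s=1-\kappa\la x,\nu\ra\geq1$ by Lemma~\ref{convex}, so the claim holds for small $t$. By Lemma~\ref{rot}, $f$ solves a linear parabolic equation on an interval. The number of zeros of such a solution does not increase as long as its boundary values do not vanish \cite{Angenent}.
\end{proof}

So $r$ decreases along $\Sigma_t$ to its minimum $r_0(t)$ and then increases. The curve consists of two branches $\varphi=\varphi_\pm(r,t)$, $r_0(t)\leq r\leq1$, with $\varphi_+(1,t)=\beta(t)$ and $\varphi_-(1,t)=\alpha(t)$. Their mean
\[
m(r,t)=\tfrac12\big(\varphi_+(r,t)+\varphi_-(r,t)\big)
\]
is continuous, and $m(1,t)=\omega(t)$. The next lemma is a version, for lines through the origin, of the parabolic Alexandrov reflection of Chow and Gulliver \cite{CG}. See \cite{KK} for the use of reflections under a volume constraint.

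\begin{lemma}\label{reflect}
The function $\max_rm(r,t)$ is nonincreasing in $t$, and $\min_rm(r,t)$ is nondecreasing.
\end{lemma}

\begin{proof}
We treat the maximum. If the claim fails, there are $b\in\R$ and $t_0<t_1$ such that $m<b$ for $t\in[t_0,t_1)$ and $m(r_1,t_1)=b$ for some $r_1$.

Suppose $r_1>r_0(t_1)$. Near $(r_1,t_1)$, both $\varphi_+$ and the mirror image $2b-\varphi_-$ solve
\[
\varphi_t=\frac{\varphi_{rr}+2\varphi_r/r+r\varphi_r^3}{1+r^2\varphi_r^2}+\frac{\bar\kappa}r\sqrt{1+r^2\varphi_r^2},\qquad \varphi_r=0\ \text{ at }r=1 .
\]
Their difference $2(b-m)$ solves a linear parabolic equation. It is positive for $t<t_1$ and vanishes at $(r_1,t_1)$. This contradicts the strong maximum principle if $r_1<1$, and Hopf's lemma if $r_1=1$.

Suppose $r_1=r_0(t_1)$. Near the point $r_1e^{ib}$ and the time $t_1$, the curves are graphs $r=\varrho(\varphi,t)$. The function $d(y,t)=\varrho(b+y,t)-\varrho(b-y,t)$, $0\leq y\leq y_0$, solves a linear parabolic equation and vanishes at $y=0$. For $t<t_1$, the minimum of $\varrho$ lies at an angle smaller than $b$, so $d>0$ for small $y>0$. A zero of $d$ with $y>0$ would give a radius at which $m=b$. Hence $d>0$ for $0<y\leq y_0$ and $t<t_1$. Since $d_y(0,t_1)=0$, this contradicts Hopf's lemma.
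\end{proof}

The ends of the curve may move in both directions. The following proposition shows that some fixed arc of the circle always stays between them.

\begin{proposition}\label{gap}
Let $\alpha^*(t)=\max_{[0,t]}\alpha$, $\beta_*(t)=\min_{[0,t]}\beta$ and $\delta=v/4$. Then for all $t\in[0,T)$,
\begin{equation}\label{range}
\beta_*-\alpha^*\geq\delta,\qquad \alpha^*\leq\omega\leq\beta_*,\qquad \beta_*+\frac\pi2\leq\vartheta\leq\alpha^*+\frac{3\pi}2 .
\end{equation}
\end{proposition}

\begin{proof}
At $t=0$ the angle $\vartheta$ is monotone in $s$, and $\beta+\frac\pi2<\alpha+\frac{3\pi}2$ at all times. So the third statement follows from \eqref{angle} and the maximum principle.

The function $\beta_*-\alpha^*$ is continuous and positive at $t=0$. It therefore suffices to prove the other two statements on any interval $[0,t_1]$ on which $\beta_*>\alpha^*$. For $t\leq t_1$ and $b\in[\alpha^*(t),\beta_*(t)]$, the bounds for $\vartheta$ give
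\begin{equation}\label{mono}
\partial_s\big(r\sin(\varphi-b)\big)=\cos(\vartheta-b)\leq0\qquad\text{on }\Sigma_t .
\end{equation}
Hence the linear function $r\sin(\varphi-b)$ takes its extrema over $\bar\Omega_t$ on the arc $\bar\Omega_t\cap\mathbb S^1$. So $\Omega_t$ lies in a strip of width $\beta-\alpha$. Since $B$ has diameter $2$, we get $v\leq2(\beta-\alpha)$, that is,
\begin{equation}\label{width}
\beta-\omega=\omega-\alpha\geq\delta\qquad\text{on }[0,t_1].
\end{equation}

Given $t\leq t_1$, choose $t',t''\leq t$ with $\beta(t')=\beta_*(t)$ and $\alpha(t'')=\alpha^*(t)$. At time $t'$ we may take $b=\beta(t')$ in \eqref{mono}. The function $r\sin(\varphi-b)$ then vanishes at $s=0$, so it is nonpositive on $\Sigma_{t'}$. By \eqref{pos}, $\varphi\leq\beta(t')$ on $\Sigma_{t'}$. Lemma~\ref{reflect} now yields
\[
\omega(t)\leq\max m(\cdot,t')\leq\beta(t')=\beta_*(t).
\]
In the same way $\omega(t)\geq\alpha^*(t)$. This is the second statement.

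If $t''\leq t'$, then $\alpha^*(t')=\alpha^*(t)$. The second statement at time $t'$ and \eqref{width} give
\[
\beta_*(t)=\beta(t')\geq\omega(t')+\delta\geq\alpha^*(t)+\delta .
\]
The case $t'\leq t''$ is symmetric.
\end{proof}

After a rotation we may assume $\alpha\leq-\delta/2$ and $\beta\geq\delta/2$ on all of $[0,T)$. With $a=(1,0)$, \eqref{range} gives
\begin{equation}\label{graph}
-\la\nu,a\ra\geq\sin(\delta/2)\qquad\text{on }M\times[0,T).
\end{equation}
The constant field $-a$ is not tangent to the circle, so a second estimate is needed near $\mathbb S^1$. Define $\rho\in(0,1)$ by $\pi(1-\rho^2)=v/2$. Since $\Omega_t\subset\{r\geq r_0(t)\}$, we have $r_0(t)<\rho$. Therefore $f\neq0$ wherever $r\geq\rho$.

\begin{lemma}\label{collar}
There is an $\varepsilon>0$ such that $|f|\geq\varepsilon(r^2-\rho^2)$ on $M\times[0,T)$.
\end{lemma}

\begin{proof}
By \eqref{pos} and \eqref{range}, $\vartheta-\varphi\in[c_1,2\pi-c_1]$. We have $\la x,\nu\ra=r\cos(\vartheta-\varphi)$ and $|f|=r|\sin(\vartheta-\varphi)|$. So $|f|\geq\sin^2c_1$ wherever $\la x,\nu\ra\geq0$.

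Choose $\varepsilon<\sin^2c_1$ so small that the claim holds at $t=0$. Suppose that $g=|f|-\varepsilon(r^2-\rho^2)$ has a negative minimum on $M\times[0,t_1]$. At the minimum point, $t>0$, $\rho<r<1$ and $0<|f|<\varepsilon$. In particular $\la x,\nu\ra<0$ there. Since $\bar\kappa>0$,
\[
\Box g=\kappa^2|f|+2\varepsilon\big(1-\bar\kappa\la x,\nu\ra\big)>0,
\]
which is impossible at a minimum.
\end{proof}

\begin{theorem}\label{curves}
The family $(\Sigma_t)_{t\in[0,T)}$ is uniformly transversal.
\end{theorem}

\begin{proof}
For $r\geq(1+\rho)/2$, Lemma~\ref{collar} gives $|f|\geq c$, and hence $|\partial_r\varphi_\pm|\leq1/|f|\leq C$. Both $\beta$ and $-\alpha$ lie in $[\delta/2,\pi-\delta/2]$. So there is a $\rho_1\in[(1+\rho)/2,1)$, independent of $t$, such that $\pm\varphi_\pm\in[\delta/4,\pi-\delta/4]$ for $r\geq\rho_1$. On the branch $\varphi_\pm$ we have $\la ix,\nu\ra=\pm|f|$. Thus $\sin\varphi\,\la ix,\nu\ra\geq c$ for $r\geq\rho_1$.

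Let $\chi:[0,1]\to[0,1]$ be smooth, with $\chi=0$ on $[0,\rho_1]$ and $\chi(1)=1$. By \eqref{graph}, the field
\[
Z=\chi(r)\sin\varphi\;ix-(1-\chi(r))\,a
\]
has the required properties.
\end{proof}

\section{Hypersurfaces with reflection symmetries}\label{S5}

Let $G\subset O(n+1)$ be a finite reflection group with fixed point set $\R a$, $|a|=1$. Let $\RR\subset a^\perp$ be the set of unit normals of its mirrors, taken with both signs. We write
\[
z=\la x,a\ra,\qquad x'=x-za,\qquad u=-\la\nu,a\ra .
\]
The set $\RR$ splits into mutually orthogonal irreducible parts. On the span of each part, the sum of the operators $\xi\otimes\xi$ is a multiple of the identity. So there are weights $\lambda_\xi=\lambda_{-\xi}>0$ with
\begin{equation}\label{iso}
\sum_{\xi\in\RR}\lambda_\xi\la x,\xi\ra\,\xi=x'\qquad\text{for all }x\in\R^{n+1}.
\end{equation}

\begin{assumptions}
In this section, $\Sigma_0$ is a hypersurface with free boundary such that
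\begin{enumerate}
\item[(A)] $\Omega_0$ is invariant under $G$,
\item[(B)] $z>0$ on $\bar\Omega_0$ and $u>0$ on $\Sigma_0$,
\item[(C)] $\la x,\xi\ra\la\nu,\xi\ra\geq0$ on $\Sigma_0$ for all $\xi\in\RR$.
\end{enumerate}
\end{assumptions}

\begin{lemma}\label{ABC}
In case (ii) of Theorem~\ref{main}, conditions (A), (B) and (C) hold for a suitable sign of $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{convex}, $\Omega_0$ is the component of $B\setminus\Sigma_0$ that does not contain $0$, which gives (A). The point of $\bar\Omega_0$ closest to $0$ is fixed by $G$. Choose $a$ in its direction. Then $z>0$ on $\bar\Omega_0$. The average of a $G$-orbit in $\Omega_0$ is a positive multiple of $a$ and lies in $\Omega_0$. So $u>0$ by Lemma~\ref{convex}. Condition (C) is the inequality $\la y-x,\nu\ra\leq0$ for the mirror image $y$ of $x$.
\end{proof}

By uniqueness, the flow keeps the symmetry. Since $\Sigma_t$ is embedded, the set $\{\la x,\xi\ra=0\}\subset M$ is the fixed point set of an involution of $M$ that does not depend on time. Hence $M_\xi=\{\la x,\xi\ra>0\}\subset M$ does not depend on time either. We define
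\[
J_\xi=\la\nu,\xi\ra\,x-\la x,\xi\ra\,\nu,\qquad f_\xi=\la J_\xi,a\ra=z\la\nu,\xi\ra+u\la x,\xi\ra .
\]
From \eqref{iso} we get
\begin{equation}\label{sum}
\sum_{\xi\in\RR}\lambda_\xi\la x,\xi\ra f_\xi=z\la x,\nu\ra+|x|^2u .
\end{equation}

\begin{proposition}\label{cone}
Let $\gamma=\min_{\Sigma_0}\min\{z,u\}>0$. Then $f_\xi\geq\gamma|J_\xi|$ on $M_\xi\times[0,T)$. In particular,
\begin{equation}\label{wall}
f_\xi\geq\gamma\la x,\xi\ra\ \text{ on }\partial M\cap M_\xi,\qquad u\geq\gamma|x'|^2\ \text{ on }\partial M .
\end{equation}
Moreover $u>0$ on $M\setminus\partial M$ and $f_\xi>0$ on $M_\xi\setminus\partial M$.
\end{proposition}

\begin{proof}
On the mirror we have $\la x,\xi\ra=\la\nu,\xi\ra=0$, so $J_\xi$ vanishes on $\bar M_\xi\setminus M_\xi$. At $t=0$, conditions (B) and (C) give
\begin{equation}\label{init}
f_\xi\geq\gamma\big(\la\nu,\xi\ra+\la x,\xi\ra\big)\geq\gamma|J_\xi|\qquad\text{on }M_\xi .
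\end{equation}
For each unit vector $b$, the function $\la J_\xi,a-\gamma b\ra$ has the form $\la Rx,\nu\ra$ with $R$ skew-symmetric. It stays nonnegative on $M_\xi$ by Lemma~\ref{rot}. This proves the first claim.

On $\partial M$ the vectors $x$ and $\nu$ are orthonormal, so $|J_\xi|\geq|\la x,\xi\ra|$. Together with \eqref{sum} and \eqref{iso} this gives \eqref{wall}. Since $\Box u=|A|^2u$ and $\Box f_\xi=|A|^2f_\xi$, the last claim follows from the weak and strong maximum principles.
\end{proof}

The bound for $u$ in \eqref{wall} degenerates at the poles $\pm a$. The volume constraint keeps the flow away from them.

\begin{lemma}\label{poles}
There are $\delta_0,u_0>0$ such that $\dist(\Sigma_t,\pm a)\geq\delta_0$ and $u\geq u_0$ for all $t\in[0,T)$.
\end{lemma}

\begin{proof}
By the strict inequalities in Proposition~\ref{cone}, two kinds of motion within $B$ take points of $\bar\Omega_t$ into $\Omega_t$. One is the translation in direction $a$. The other is the rotation with velocity $\la x,\xi\ra a-z\xi$, as long as $\la x,\xi\ra>0$. Indeed, their normal components on $\Sigma_t$ are $-u$ and $-f_\xi$.

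Let $p\in\Sigma_t\cap B$ with $|p-a|<\delta<1$. We claim that
\begin{equation}\label{cross}
\Omega_t\subset\{|x|\geq1-\delta\}\cup\bigcup_{\xi\in\RR}\{|\la x,\xi\ra|\leq\delta\}.
\end{equation}
Suppose that $y\in\Omega_t$ does not belong to the right hand side. By the first motion we may replace $\la y,a\ra$ by its absolute value. We may also assume that $y$ maximizes $\la y,p\ra$ in its $G$-orbit, so that $\la y,\xi\ra\la p,\xi\ra\geq0$ for all $\xi$. Let $\RR_+=\{\xi\in\RR:\la y,\xi\ra>0\}$. For $\xi\in\RR_+$ we have $0\leq\la p,\xi\ra<\delta<\la y,\xi\ra$. By \eqref{iso}, $y'-p'$ lies in the convex cone $K_+$ generated by $\RR_+$.

Hence the compact set of all $q\in\bar\Omega_t$ with $|q|=|y|$, $\la q,a\ra\geq0$ and $q'-p'\in K_+$ is not empty. Choose $q$ in this set with $\la q,a\ra$ maximal, and write $q'-p'=\sum_{\xi\in\RR_+}c_\xi\xi$ with $c_\xi\geq0$. Suppose $q'\neq p'$. Then
\[
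\sum_{\xi\in\RR_+} c_\xi\la q-p,\xi\ra=|q'-p'|^2>0,
\]
so some $\xi$ has $c_\xi>0$ and $\la q,\xi\ra>0$. A small rotation of the second kind lowers $c_\xi$ slightly and raises $\la q,a\ra$, a contradiction. Thus $q'=p'$. Since $|q|<|p|$, the point $p$ is reached from $q$ by the first motion. So $p\in\Omega_t$, which is false. This proves \eqref{cross}.

It follows that $v\leq C\delta$. The same argument applies to $B\setminus\bar\Omega_t$ and $-a$, because $u$ and $f_\xi$ do not change when both $\nu$ and $a$ change sign. It gives $|B|-v\leq C\delta$ if $\Sigma_t$ comes within distance $\delta$ of $-a$. This proves the existence of $\delta_0$. By \eqref{wall} we now have $u\geq c$ on $\partial M\times[0,T)$. Since $\Box u\geq0$, the maximum principle gives $u\geq u_0$.
\end{proof}

\begin{lemma}\label{spread}
For every $\xi\in\RR$ we have $f_\xi\geq c\la x,\xi\ra^2$ on $M_\xi\times[0,T)$.
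\end{lemma}

\begin{proof}
Fix $t_1<T$ and let $t_0=\max\{0,t_1-1\}$. On $M_\xi\times[t_0,t_1]$ put
\[
\eta=\big(\la x,\xi\ra-(t_1-t)\big)_+ .
\]
Where $\eta>0$, we have $|\nabla\eta|^2=1-\la\nu,\xi\ra^2\geq u_0^2$, and therefore
\[
\Box\eta^2\leq2(1+|\bar H|)\eta-2u_0^2\leq\frac{(1+|\bar H|)^2}{2u_0^2}\,\eta^2 .
\]
As in the monotonicity formula of \cite[Section~4]{MB}, we absorb the nonlocal term into an exponential factor. The function
\[
\zeta=\gamma\exp\Big(-\int_{t_0}^t\frac{(1+|\bar H|)^2}{2u_0^2}\Big)\,\eta^2
\]
satisfies $\Box\zeta\leq0\leq\Box f_\xi$ where it is positive, and $\zeta\leq\gamma\la x,\xi\ra$. By \eqref{wall}, $\zeta\leq f_\xi$ on $\partial M$. The same holds at time $t_0$: either $t_0=0$ and \eqref{init} applies, or $\zeta$ vanishes at that time. So $\zeta\leq f_\xi$ by the maximum principle. At time $t_1$ the exponential factor is at least $c$ by Lemma~\ref{mult}.
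\end{proof}

Wang and Xia \cite{WX1,WX2} call a hypersurface with free boundary star-shaped if it is transversal to the conformal Killing field
\[
X_a=zx-\tfrac12(1+|x|^2)\,a ,
\]
which is tangent to $\Sn$.

\begin{theorem}\label{symm}
Under conditions (A), (B) and (C) we have $\la X_a,\nu\ra\geq c$ on $M\times[0,T)$.
\end{theorem}

\begin{proof}
By \eqref{sum} and Lemmas~\ref{poles} and~\ref{spread},
\[
\la X_a,\nu\ra=\sum_{\xi\in\RR}\lambda_\xi\la x,\xi\ra f_\xi+\frac{1-|x|^2}2\,u\geq c|x'|^3+\frac{u_0}2\big(1-|x|^2\big).
\]
On $\bar B$, the right hand side vanishes only at $\pm a$. So the claim follows from Lemma~\ref{poles}.
\end{proof}

\section{Convergence to a cap}\label{S6}

For a hypersurface $\Sigma$ with free boundary we consider the quadratic form
\[
Q_\Sigma(g)=\int_\Sigma\big(|\nabla g|^2-|A|^2g^2\big)-\int_{\partial\Sigma}g^2 .
\]
We call $g\in H^1(\Sigma)$ \emph{admissible} if it is $L^2$-orthogonal to the constants and to all functions $\la Rx,\nu\ra$ with $R$ skew-symmetric.

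\begin{lemma}\label{stable}
If $\Sigma$ is a spherical cap with free boundary, then $Q_\Sigma(g)>0$ for every admissible $g\neq0$.
\end{lemma}

\begin{proof}
Caps minimize area for their enclosed volume \cite{BS}, and $Q_\Sigma$ is the second variation. So $Q_\Sigma\geq0$ on functions of mean zero. If $g$ is admissible and $Q_\Sigma(g)=0$, it follows that $\Delta g+|A|^2g$ is constant and that $\nabla_\mu g=g$ on $\partial\Sigma$.

Let the centre of the cap lie on the positive $x_{n+1}$-axis, and expand $g$ in spherical harmonics about this axis. The part of degree zero has the form $b_0+b_1x_{n+1}$. The boundary condition forces $b_0=0$, and then $b_1=0$ because $x_{n+1}>0$ on $\Sigma$. The part of degree one is a combination of $\nu_1,\dots,\nu_n$. These functions have the form $\la Rx,\nu\ra$, so this part vanishes too. A nonzero term of degree at least two would satisfy $Q_\Sigma=0$. Replacing its spherical harmonic by one of degree one would then give a function of mean zero with $Q_\Sigma<0$. Hence $g=0$.
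\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The flow is uniformly transversal, by Theorem~\ref{curves} in case (i) and by Lemma~\ref{ABC} and Theorem~\ref{symm} in case (ii). Proposition~\ref{crit} gives $T=\infty$ and uniform bounds for all derivatives of $A$ on $[1,\infty)$. So $E'$ is bounded there, and $E(t)\to0$ by \eqref{energy}.

Let $t_j\to\infty$. Since the area is bounded, a subsequence of $\Sigma_{t_j}$ converges smoothly after reparametrization. By Lemma~\ref{limit}, the limit $\Sigma$ is a hypersurface with free boundary. It has constant mean curvature and encloses the volume $v<|B|/2$. If $n=1$, it is a circular arc. If $n\geq2$, we have $w=\la X_a,\nu\ra>0$ on $\Sigma$. We use the Minkowski formulas of Wang and Xia \cite{WX1,WX2}, which hold on every hypersurface with free boundary:
\[
n\int_\Sigma z=\int_\Sigma Hw,\qquad (n-1)\int_\Sigma Hz=\int_\Sigma\big(H^2-|A|^2\big)w .
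\]
For constant $H$ they give $\int_\Sigma(|A|^2-H^2/n)\,w=0$. So $\Sigma$ is umbilic. It is not flat because $v<|B|/2$, so it is a cap.

Next we claim that $Q_{\Sigma_t}(g)\geq c\int g^2$ for all large $t$ and all admissible $g$. Otherwise there are $t_j\to\infty$ and admissible $g_j$ on $\Sigma_{t_j}$ with $\int g_j^2=1$ and $\limsup Q_{\Sigma_{t_j}}(g_j)\leq0$. By the trace inequality, the $g_j$ are bounded in $H^1$. A subsequence converges, weakly in $H^1$ and strongly in $L^2(M)$ and $L^2(\partial M)$, to an admissible function $g\neq0$ on a cap $\Sigma$. Then $Q_\Sigma(g)\leq0$, which contradicts Lemma~\ref{stable}.

The speed $V$ is admissible. Indeed $\int V=0$, and since $Rx$ is tangent to $\Sn$,
\[
\int_{\Sigma_t}V\la Rx,\nu\ra=\bar H\int_{\Omega_t}\Div(Rx)-\int_{\Sigma_t}\Div_{\Sigma_t}(Rx)=0 .
\]
By Lemma~\ref{evol}, $\Box V=|A|^2V+\bar H'$ and $\nabla_\mu V=V$. Therefore, for large $t$,
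\[
E'=-2Q_{\Sigma_t}(V)+\int_{\Sigma_t}HV^3\leq-\big(2c-\max|HV|\big)E .
\]
As $V\to0$ uniformly, $E$ decays exponentially. By interpolation with the uniform bounds, so do $V$ and all its derivatives. Integrating \eqref{flow} in time shows that $F(\cdot,t)$ converges exponentially in every $C^k$ norm. By the first part of the proof, the limit is a cap that encloses the volume $v$.
\end{proof}

\begin{remark}
In case (ii), convexity was used only in Lemma~\ref{ABC}. The conclusion of Theorem~\ref{main} therefore holds for every initial hypersurface that satisfies (A), (B) and (C).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Angenent} S.~Angenent. The zero set of a solution of a parabolic equation. \emph{J. Reine Angew. Math.}, 390:79--96, 1988.

\bibitem{Ath} M.~Athanassenas. Volume-preserving mean curvature flow of rotationally symmetric surfaces. \emph{Comment. Math. Helv.}, 72:52--66, 1997.

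\bibitem{AK} M.~Athanassenas and S.~Kandanaarachchi. Convergence of axially symmetric volume-preserving mean curvature flow. \emph{Pacific J. Math.}, 259:41--54, 2012.

\bibitem{BS} J.~Bokowski and E.~Sperner. Zerlegung konvexer K\"orper durch minimale Trennfl\"achen. \emph{J. Reine Angew. Math.}, 311/312:80--100, 1979.

\bibitem{CM} E.~Cabezas-Rivas and V.~Miquel. Volume preserving mean curvature flow of revolution hypersurfaces between two equidistants. \emph{Calc. Var. Partial Differential Equations}, 43:185--210, 2012.

\bibitem{CG} B.~Chow and R.~Gulliver. Aleksandrov reflection and geometric evolution of hypersurfaces. \emph{Comm. Anal. Geom.}, 9:261--280, 2001.

\bibitem{EH} K.~Ecker and G.~Huisken. Interior estimates for hypersurfaces moving by mean curvature. \emph{Invent. Math.}, 105:547--569, 1991.

\bibitem{Gage} M.~Gage. On an area-preserving evolution equation for plane curves. In \emph{Nonlinear problems in geometry}, Contemp. Math. 51, pages 51--62. Amer. Math. Soc., 1986.

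\bibitem{Hiroi} F.~Hiroi. Area-preserving curvature flow for open curves with general contact angles on skew lines. arXiv:2610.05909.

\bibitem{HWYZ} Y.~Hu, Y.~Wei, B.~Yang, and T.~Zhou. On the mean curvature type flow for convex capillary hypersurfaces in the ball. arXiv:2209.12488.

\bibitem{Huisken} G.~Huisken. The volume preserving mean curvature flow. \emph{J. Reine Angew. Math.}, 382:35--48, 1987.

\bibitem{Kagaya} T.~Kagaya. Global stability of traveling waves for an area preserving curvature flow with contact angle condition. arXiv:1909.10150.

\bibitem{KK} I.~Kim and D.~Kwon. Volume preserving mean curvature flow for star-shaped sets. \emph{Calc. Var. Partial Differential Equations}, 59, 2020.

\bibitem{LS} B.~Lambert and J.~Scheuer. The inverse mean curvature flow perpendicular to the sphere. \emph{Math. Ann.}, 364:1069--1093, 2016.

\bibitem{MB} E.~M\"ader-Baumdicker. The area preserving curve shortening flow with Neumann free boundary conditions. arXiv:1503.05814.

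\bibitem{MNPR} E.~M\"ader-Baumdicker, R.~Neumayer, J.~Park, and M.~Rupflin. Quantitative estimates for the relative isoperimetric problem and its gradient flow outside convex bodies in the plane. arXiv:2508.21198.

\bibitem{MSS} L.~Mugnai, C.~Seis, and E.~Spadaro. Global solutions to the volume-preserving mean-curvature flow. \emph{Calc. Var. Partial Differential Equations}, 55, 2016.

\bibitem{SW} C.~Sinestrari and L.~Weng. Hypersurfaces with capillary boundary evolving by volume preserving power mean curvature flow. arXiv:2405.02722.

\bibitem{Stahl1} A.~Stahl. Convergence of solutions to the mean curvature flow with a Neumann boundary condition. \emph{Calc. Var. Partial Differential Equations}, 4:421--441, 1996.

\bibitem{Stahl2} A.~Stahl. Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition. \emph{Calc. Var. Partial Differential Equations}, 4:385--407, 1996.

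\bibitem{Tso} K.~Tso. Deforming a hypersurface by its Gauss--Kronecker curvature. \emph{Comm. Pure Appl. Math.}, 38:867--882, 1985.

\bibitem{WW} G.~Wang and L.~Weng. A mean curvature type flow with capillary boundary in a unit ball. arXiv:2001.03118.

\bibitem{WX1} G.~Wang and C.~Xia. Uniqueness of stable capillary hypersurfaces in a ball. \emph{Math. Ann.}, 374:1845--1882, 2019.

\bibitem{WX2} G.~Wang and C.~Xia. Guan--Li type mean curvature flow for free boundary hypersurfaces in a ball. arXiv:1910.07253.

\end{thebibliography}
\end{document}
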